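\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,cite,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cP}{\mathcal{P}_1}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}

\title{Sharp entropy dissipation and convergence to equilibrium for the uniform reshuffling model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\begin{abstract}
We study the mean-field equation of the uniform reshuffling model for money exchange. Under an exponential moment assumption, Cao, Jabin and Motsch bounded the relative entropy $H$ by a power $D^\theta$, $\theta<1$, of its dissipation, after a waiting time. We prove the linear inequality $H\le CD$ for all densities obeying an exponential moment bound. We also determine the optimal relation between $H$ and $D$ under general convex moment bounds, which shows that this hypothesis cannot be weakened. Next we find the exact exponential rate of decay of the entropy. In particular, $\e^{2t/3}H\to(m_2-2)^2/8$ for data with unit mean, second moment $m_2$, finite entropy and finite fifth moment. The method also proves Cercignani's conjecture for the hard-sphere Boltzmann equation under an exponential moment bound that the equation itself creates.
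\end{abstract}

\section{Introduction}

Kinetic models in econophysics seek to explain the distribution of wealth in a population by simple rules of exchange between individuals. A basic example is the uniform reshuffling model of Dr\u{a}gulescu and Yakovenko \cite{DY}, in which two randomly chosen agents pool their money and split it at a uniformly distributed point. When the population is large (see \cite{Cor,CJM} for the propagation of chaos), the density $q_t(x)$ of agents with wealth $x\ge0$ solves
\begin{equation}\label{PDE}
\partial_tq=Q(q,q)-q,\qquad Q(a,b)(x):=\int_{\R_+^2}\frac{\one_{x\le y+z}}{y+z}\,a(y)\,b(z)\dd y\dd z .
\end{equation}
We normalize the mean wealth to $1$, so that the equilibrium is $q_\infty(x)=\e^{-x}$. Along smooth solutions the relative entropy $H[q]=\int q\log(q/q_\infty)$ satisfies $\frac{\mathrm d}{\mathrm dt}H=-\frac14D$, where, with $s=x+y$,
\begin{equation}\label{D}
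D[q]:=\int_{\R_+^2}\frac1s\int_0^s\big(q(x)q(y)-q(z)q(s-z)\big)\log\frac{q(x)q(y)}{q(z)q(s-z)}\dd z\dd x\dd y .
\end{equation}

Exponential convergence to $q_\infty$ in Fourier and Wasserstein metrics is well known \cite{MT}. The entropy is harder to control. The main result of Cao, Jabin and Motsch \cite[Theorem 5]{CJM} states that if $q_0$ has an exponential moment, then
\begin{equation}\label{old}
H[q_t]\le C\,D[q_t]^\theta\qquad\text{whenever } t\ge C\log(1/D[q_t]),
\end{equation}
for an unspecified $\theta\in(0,1)$. This corresponds to a polynomial decay of the entropy, whereas their simulations suggest an exponential one. For data with $\sup_x\e^{\lambda_0x}q_0<\infty$ and $\lambda_0>1/2$, they also obtain exponential convergence at any rate below $1/3$ once the entropy is small \cite[Theorem 3]{CJM}. We know of no later improvement of \eqref{old}.

The ideal form $H\le CD$ of \eqref{old} is the analogue of Cercignani's conjecture \cite{Cer} for the Boltzmann equation, surveyed in \cite{DMV}. For hard spheres that conjecture fails even under bounds on all polynomial moments and Sobolev norms \cite{BC,DMV}. It holds for kernels of quadratic growth \cite{V03}. For physical kernels, the known inequalities have exponent $1-\eps$ and require pointwise lower bounds \cite{TV,V03}. Related results for Kac's model and the Becker--D\"oring equations can be found in \cite{CCE,CEL}.

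In this work we prove \eqref{old} with $\theta=1$ and no waiting time, as a functional inequality whose only hypothesis is an exponential moment bound (Theorem \ref{T1}). It follows from an estimate that needs no moment beyond the mean (Theorem \ref{T2}): up to a multiple of $D$, the entropy is controlled by the wealth of the richest fraction $CD/\log(1/D)$ of the agents. This estimate gives the optimal inequality under general convex moment bounds (Theorem \ref{T3}). We then identify the exact exponential rate of decay of $H[q_t]$, which is $2/3$ unless the tail of $q_0$ is heavy or its second moment is already at equilibrium (Theorem \ref{T4}).

The argument is not tied to money exchange. We also use it to prove Cercignani's inequality for the Boltzmann operator with kernel $|v-v_*|^\gamma$, $0\le\gamma<2$, under bounds on the entropy and on the moment $\e^{\lambda|v|^{2-\gamma}}$ (Theorem \ref{T5}).

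The paper proceeds as follows. Section \ref{sec:pde} collects elementary facts about \eqref{PDE}. Section \ref{sec:eep} contains the entropy-entropy dissipation inequalities, and section \ref{sec:rate} the rates of convergence. The Boltzmann operator is treated in the appendix.

\section{The limit PDE and its entropy}\label{sec:pde}

We fix the notion of solution in section \ref{sec:sol}. In section \ref{sec:pair} we express $H$ and $D$ through the two-agent distribution, as in \cite{CJM}, and record two bounds propagated by the flow.

\subsection{Solutions}\label{sec:sol}

Let $\cP$ be the set of probability densities on $\R_+$ with mean $1$, and let $e_\beta(x)=\beta\e^{-\beta x}$. Throughout, $U$ denotes an independent uniform variable on $[0,1]$. If $X,Y$ are independent with densities $a,b$, then $Q(a,b)$ is the density of $U(X+Y)$. It is nonincreasing, and $Q(e_\beta,e_\beta)=e_\beta$. For a weight $V$ comparable to $(1+x)^p$, $p\ge0$, the norm $\|a\|_V=\int V|a|$ satisfies
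\begin{equation}\label{tame}
\|Q(a,b)\|_V\le C\big(\|a\|_1\|b\|_V+\|a\|_V\|b\|_1\big).
\end{equation}
Thus \eqref{PDE} is an ODE in $L^1$. For $q_0\in\cP$ its unique solution stays in $\cP$ and is given by the Wild sum
\[
q_t=\e^{-t}\sum_{n\ge1}(1-\e^{-t})^{n-1}q^{(n)},\qquad q^{(1)}=q_0,\quad q^{(n)}=\frac1{n-1}\sum_{j=1}^{n-1}Q(q^{(j)},q^{(n-j)}).
\]
By \eqref{tame}, it is of class $C^1$ for the norm $\|\cdot\|_V$ if $\|q_0\|_V<\infty$.

\subsection{Pairwise distribution}\label{sec:pair}

For $a,b\ge0$ set $\Phi(a|b)=a\log(a/b)-a+b\in[0,\infty]$, and write $H[q|r]=\int\Phi(q|r)$. We use the elementary inequalities
\begin{gather}
(a-b)\log\frac ab=\Phi(a|b)+\Phi(b|a)\ge4(\sqrt a-\sqrt b)^2,\label{sqrt}\\
az\le\Phi(a|b)+b(\e^z-1)\qquad(z\ge0),\label{fenchel}\\
\begin{cases}\Phi(a|b)\le16(\sqrt a-\sqrt b)^2&\text{if }a\le9b,\\
\Phi(a|b)\le a\log\frac ab\ \text{ and }\ a\le\frac94(\sqrt a-\sqrt b)^2&\text{if }a>9b.\end{cases}\label{nine}
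\end{gather}
Fenchel's inequality \eqref{fenchel} with $z=(x-r)_+/2$ gives
\begin{equation}\label{tailH}
\int(x-r)_+\,q\dd x\le2H[q]+2\e^{-r}\qquad(r\ge0).
\end{equation}

On $\R_+^2$ we always write $s=x+y$. Let $L_+$ be the operator of averaging over the diagonals $\{s=\text{const}\}$. For a probability density $q$, put
\[
f=q\otimes q,\qquad g=L_+f=\frac1s\int_0^sq(z)q(s-z)\dd z,\qquad f_\infty=\e^{-s}.
\]
Expanding on each diagonal gives, in $[0,\infty]$,
\begin{equation}\label{pair}
D[q]=2H[f|g]+2H[g|f],\qquad 2H[q|q_\infty]=H[f|g]+H[g|f_\infty].
\end{equation}
The first identity is in \cite[section 4.2]{CJM}, and the second is the chain rule. Note that $D$ is invariant under dilations of $q$.

The next lemma follows standard arguments, cf.\ \cite{Ape,Bob}.

\begin{lemma}\label{prop}
Let $q_0\in\cP$. Then $H[q_t]\le H[q_0]$. If $\int\e^{\lambda x}q_0\le M$ with $\lambda>0$, then $\int\e^{\lambda x/(2M)}q_t\le2$ for all $t\ge0$.
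\end{lemma}

\begin{proof}
Both marginals of $L_+[a\otimes b]$ equal $Q(a,b)$. Superadditivity of relative entropy and Jensen's inequality give
\[
2H[Q(a,b)]\le H\big[L_+[a\otimes b]\,\big|\,f_\infty\big]\le H[a]+H[b].
\]
The first claim follows from the Wild sum by convexity.

Let $m_k(t)=\int x^kq_t$ and $A=M/\lambda$. Since $M\ge1$, we have $m_k(0)\le k!A^k$ for all $k$. The moments $m_0,m_1$ are constant, and for $k\ge2$,
\begin{equation}\label{mom}
m_k'=-\frac{k-1}{k+1}\,m_k+\frac1{k+1}\sum_{j=1}^{k-1}\binom kjm_jm_{k-j}.
\end{equation}
By induction on $k$, $m_k'\le\frac{k-1}{k+1}(k!A^k-m_k)$ and $m_k(t)\le k!A^k$. It remains to sum the exponential series.
\end{proof}

\section{Entropy dissipation}\label{sec:eep}

The results are stated in section \ref{sec:main}. In section \ref{sec:apriori} we show that $D$ controls the Hellinger distance to some exponential density, as well as the peaks of $q$. Section \ref{sec:log} gains a factor $\log(1/D)$ in the tail, which is the decisive step. We assemble these estimates in section \ref{sec:proof} and prove their optimality in section \ref{sec:opt}.

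\subsection{Main results}\label{sec:main}

\begin{theorem}\label{T1}
For all $\lambda,M>0$ there is a constant $C=C(\lambda,M)$ such that
\[
H[q]\le C\,D[q]\qquad\text{for every $q\in\cP$ with }\int\e^{\lambda x}q\dd x\le M .
\]
In particular, if $q_0\in\cP$ has an exponential moment, then $H[q_t]\le C\,D[q_t]$ for all $t\ge0$, with $C$ independent of $t$.
\end{theorem}

To state the general inequality, let
\[
S_q(\eps):=\sup\Big\{\int_Axq\dd x\ :\ \int_Aq\dd x\le\eps\Big\}
\]
be the share of the total wealth held by the richest fraction $\eps$ of the agents.

\begin{theorem}\label{T2}
There is a numerical constant $C_0$ such that every $q\in\cP$ with $0<D=D[q]\le1/\e$ satisfies
\[
H[q]\le C_0D+\log\frac1{1-S_q(\eps)},\qquad \eps=\frac{C_0D}{\log(1/D)} .
\]
\end{theorem}

\begin{theorem}\label{T3}
Let $W:\R_+\to\R_+$ be convex and strictly increasing, with $W(0)=0$ and $W(x)/x\to\infty$. Let $\int Wq_\infty<M<\infty$, and set
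\[
\omega(d):=\sup\Big\{H[q]\ :\ q\in\cP,\ \int Wq\le M,\ D[q]\le d\Big\}.
\]
Then for small $d>0$, up to constants depending only on $W$ and $M$,
\[
\omega(d)\asymp\frac d{\log(1/d)}\;W^{-1}\Big(\frac{\log(1/d)}d\Big).
\]
Consequently, $H\le CD$ holds on the class $\{q\in\cP:\int Wq\le M\}$ if and only if $\liminf_{x\to\infty}x^{-1}\log W(x)>0$.
\end{theorem}

For example, a bound on the moment of order $p>1$ gives $\omega(d)\asymp(d/\log\frac1d)^{1-1/p}$. A weight growing like $\e^{x^\alpha}$, $0<\alpha<1$, gives $\omega(d)\asymp d\,(\log\frac1d)^{1/\alpha-1}$.

\subsection{Two estimates from the dissipation}\label{sec:apriori}

In sections \ref{sec:apriori} and \ref{sec:log}, $q$ is any probability density on $\R_+$, $D=D[q]$, and $C$ denotes numerical constants.

Passing to square roots through \eqref{sqrt} is a familiar device in kinetic theory \cite{BGL}. Here it shows that the rank-one kernel $\sqrt{q(x)q(y)}$ is close to a function of $x+y$. The next lemma is thus a quantitative form of Kronecker's description of Hankel operators of rank one.

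\begin{lemma}\label{hell}
There exists $\beta>0$ such that $1-\big(\int\sqrt{q\,e_\beta}\big)^2\le D/4$.
\end{lemma}

\begin{proof}
For real $v\in L^2(\R_+)$, set
\[
\tilde v(x)=\int_0^\infty\e^{-\beta r/2}v(x+r)\dd r,\qquad J_\beta v=v-\beta\tilde v .
\]
(The operator $J_\beta$ is the backward shift of the Laguerre functions.) We have $\tilde v\in H^1(\R_+)$, $v=\frac\beta2\tilde v-\tilde v'$ and $J_\beta v=-\frac\beta2\tilde v-\tilde v'$. Hence
\begin{equation}\label{shift}
\|v\|_2^2-\|J_\beta v\|_2^2=-2\beta\int\tilde v\,\tilde v'=\beta\,\tilde v(0)^2=\langle v,\sqrt{e_\beta}\rangle^2 ,
\end{equation}
and in particular $\|J_\beta\|\le1$.

Let $u=\sqrt q$. The function $c(r)=\int u(x)u(x+r)\dd x$ is continuous and bounded, with $c(0)=1$ and $c(\infty)=0$. Therefore
\[
\langle J_\beta u,u\rangle=1-2\int_0^\infty\e^{-r}c(2r/\beta)\dd r
\]
is continuous in $\beta$, with limits $1$ at $0$ and $-1$ at $\infty$. Choose $\beta$ at which it vanishes.

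The operator $T=J_\beta\otimes I-I\otimes J_\beta$ on $L^2(\R_+^2)$ has norm at most $2$ and annihilates functions of $x+y$, such as $\sqrt g$. Since $J_\beta u\perp u$,
\[
2\|J_\beta u\|_2^2=\|T(u\otimes u)\|_2^2\le4\|\sqrt f-\sqrt g\|_2^2\le D/2
\]
by \eqref{sqrt} and \eqref{pair}. Now apply \eqref{shift} to $u$.
\end{proof}

\begin{lemma}\label{peak}
If $a,\tau>0$ and $\int_a^\infty q\ge\tau$, then
\[
\int q\log_+\frac{\tau a\,q}{64}\dd x\le\frac{8D}\tau .
\]
\end{lemma}

\begin{proof}
The set $\{q>4/s\}$ has measure at most $s/4$. So $q(z)q(s-z)\le16/s^2$ for at least half of the points $z\in[0,s]$. Keeping in \eqref{D} only these $z$, and only the pairs with $f\ge32/s^2$, we get
\[
D\ge\frac14\int f\log_+\frac{s^2f}{32}\dd x\dd y .
\]
The set $\{y\ge a:y^2q(y)\le\tau a/2\}$ has $q$-mass at most $\tau/2$. Its complement in $[a,\infty)$ thus has mass at least $\tau/2$, and for $y$ in this complement $s^2f\ge\tau a\,q(x)/2$.
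\end{proof}

\subsection{Gaining a logarithm in the tail}\label{sec:log}

Assume now that $0<D\le1/\e$, and put $\ell=\log(1/D)\ge1$. We dilate $q$ so that Lemma \ref{hell} holds with $\beta=1$; the mean of $q$ need not equal $1$. With $w=(\sqrt q-\sqrt{q_\infty})^2$, that lemma and Jensen's inequality give
\begin{equation}\label{w}
\int w\le\frac D2,\qquad\|\sqrt g-\sqrt{f_\infty}\|_2^2\le\|\sqrt f-\sqrt{f_\infty}\|_2^2\le\frac D2 .
\end{equation}
Since $q\le2q_\infty+2w$, we also have
\begin{equation}\label{four}
f\le4\big(f_\infty+q_\infty\otimes w+w\otimes q_\infty+w\otimes w\big).
\end{equation}
Let $\Omega=\{g>9f_\infty\}\subset\R_+^2$, a union of diagonals, and $\Lambda=\log(g/f_\infty)$. By \eqref{nine} and \eqref{w},
\begin{equation}\label{Omega}
\int_\Omega g\le CD,\qquad H[g|f_\infty]\le CD+\int_\Omega g\,\Lambda .
\end{equation}

The idea for the last integral is that a pair with a large total wealth usually consists of one rich agent and one ordinary agent. Reshuffling often turns it into two rich agents, which is far less likely under $f$. This is detected by the reversed entropy $H[g|f]$.

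\begin{lemma}\label{key}
We have $\displaystyle\int_\Omega g\,\min(\Lambda,8\ell)\le CD$.
\end{lemma}

\begin{proof}
Let $z=\min(\Lambda/8,\ell)$, a function of $s$. The set $\Sigma=\{x,y\ge s/4\}$ covers half of each diagonal. By \eqref{fenchel} and \eqref{pair},
\[
\frac12\int_\Omega gz=\int_{\Omega\cap\Sigma}gz\le\frac D2+\int_{\Omega\cap\Sigma}f\,\e^z .
\]
We insert \eqref{four}. As $\e^z\le g/f_\infty$ and $\e^z\le1/D$ on $\Omega$,
\[
\int_\Omega f_\infty\e^z\le\int_\Omega g\le CD,\qquad\int_\Omega(w\otimes w)\,\e^z\le\frac D4 .
\]
For the two mixed terms we use $\e^z\le g^{1/8}\e^{s/8}$, and $q_\infty(x)\le\e^{-s/4}$ on $\Sigma$. Integrating first along each diagonal, and then applying H\"older's inequality with $\int_0^\infty sg(s)\dd s=1$, we find
\[
\int_{\Omega\cap\Sigma}(q_\infty\otimes w)\,\e^z\le\frac D2\int_0^\infty g(s)^{1/8}\e^{-s/8}\dd s\le\frac D2\Big(\int_0^\infty s^{-1/7}\e^{-s/7}\dd s\Big)^{7/8}.\qedhere
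\]
\end{proof}

\begin{lemma}\label{core}
We have
\[
\int_{4\ell}^\infty q\dd x\le\frac{CD}\ell\qquad\text{and}\qquad H[q|q_\infty]\le CD+\int_{4\ell}^\infty xq\dd x .
\]
\end{lemma}

\begin{proof}
First, $\int_{4\ell}^\infty q\le\int_{s>4\ell}f=\int_{s>4\ell}g$. The part where $g\le9\e^\ell f_\infty$ contributes at most $9(1+4\ell)\e^{-3\ell}\le CD/\ell$. The remaining part lies in $\Omega\cap\{\Lambda\ge\ell\}$, and contributes at most $CD/\ell$ by Lemma \ref{key}.

Next, \eqref{w} gives $(\int_1^\infty q)^{1/2}\ge\e^{-1/2}-(2\e)^{-1/2}>0$. By Lemma \ref{peak} there is a numerical $K\ge1$ with $\int q\log_+(q/K)\le CD$. Jensen's inequality then yields
\begin{equation}\label{gpeak}
\int g\log_+\frac g{K^2}\le\int f\log_+\frac f{K^2}\le2\int q\log_+\frac qK\le CD .
\end{equation}
Together with \eqref{Omega}, this shows that $\int_\Omega g\log_+g\le CD$. Since $\Lambda=s+\log g$,
\[
\Lambda\le\min(\Lambda,8\ell)+\log_+g+(s-8\ell)_+ .
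\]
Finally, $\int g\,(s-8\ell)_+=\int f\,(s-8\ell)_+\le2\int_{4\ell}^\infty xq$. Hence $\int_\Omega g\Lambda\le CD+2\int_{4\ell}^\infty xq$, and we conclude by \eqref{Omega} and \eqref{pair}.
\end{proof}

\subsection{Proof of the main results}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Take $\beta$ from Lemma \ref{hell} and apply Lemma \ref{core} to $\beta^{-1}q(\cdot/\beta)$. For a large enough $C_0$, and with $S=S_q(\eps)$, we obtain
\[
H[q]+\beta-1-\log\beta=H[q|e_\beta]\le C_0D+\beta S .
\]
If $S=1$ there is nothing to prove. Otherwise we use the inequality $1+\log\beta-\beta(1-S)\le-\log(1-S)$.
\end{proof}

Let $W$ be a convex, strictly increasing weight with $W(0)=0$. If $\int Wq\le M$, then Jensen's inequality and the concavity of $W^{-1}$ give
\begin{equation}\label{share}
S_q(\eps)\le\eps\,W^{-1}(M/\eps).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
If $D=0$, then $q=q_\infty$ by Lemma \ref{hell}. With $W=\e^{\lambda x}-1$, \eqref{share} reads $S_q(\eps)\le\frac\eps\lambda\log(1+M/\eps)$. So there is $d_0=d_0(\lambda,M)\in(0,1/\e]$ such that for $0<D\le d_0$,
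\[
S_q\big(C_0D/\log(1/D)\big)\le C(\lambda,M)\,D\le1/2 .
\]
In this range the result follows from Theorem \ref{T2}.

Let $D>d_0$. The mass $\tau=\int_{1/2}^\infty q$ satisfies $S_q(\tau)\ge\int_{1/2}^\infty xq\ge1/2$, so it is bounded below in terms of $\lambda$ and $M$. By Lemma \ref{peak},
\[
H[q]=1+\int q\log q\le1+\log\frac{128}\tau+\frac{8D}\tau\le C(\lambda,M)\,D .
\]
The statement about solutions follows from Lemma \ref{prop}.
\end{proof}

\subsection{Optimality}\label{sec:opt}

The main example is an equilibrium with a thin wide tail added, in the spirit of Bobylev and Cercignani \cite{BC}.

\begin{proof}[Proof of Theorem \ref{T3}]
Put $\eps=d/\log(1/d)$ and $\omega_0=\eps W^{-1}(1/\eps)$, which tends to $0$ with $d$. By concavity, $W^{-1}(cy)\asymp W^{-1}(y)$ for each fixed $c>0$. Also $W(x)\e^{-x}\le\int Wq_\infty\le M$, so $W^{-1}(y)\ge\log(y/M)$ and $d\le C\omega_0$. Theorem \ref{T2} and \eqref{share} now give $\omega(d)\le C\omega_0$.

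For the lower bound, let $\eta=c\,\eps$ with a small numerical $c>0$, and define $R$ by $\eta W(R)=M-\int Wq_\infty$. Then $\eta R\asymp\omega_0$, and $32\le R\le1/\eta$ for small $d$.

\emph{Case 1: $R\le2\log(1/\eta)$.} Here $\omega_0\le Cd$. Fix a bounded function $k\ne0$ orthogonal to $1$ and $x$ in $L^2(q_\infty)$, and let $q=(1+\zeta k)q_\infty$. For small $\zeta$ this density is admissible and $H[q]\asymp\zeta^2$. Moreover $D[q]\le C\zeta^2$, because $f/f_\infty=1+O(\zeta)$ uniformly. Taking for $\zeta^2$ a small multiple of $d$ gives $\omega(d)\ge d/C$.

\emph{Case 2: $R>2\log(1/\eta)$.} Let $\chi=R^{-1}\one_{[0,R]}$ and
\[
q=(1-\eta)e_\beta+\eta\chi,\qquad\beta=\frac{1-\eta}{1-\eta R/2}\in[1,2].
\]
Then $q\in\cP$ and $\int Wq\le\int Wq_\infty+\eta W(R)=M$. By \eqref{tailH} with $r=R/2$,
\[
H[q]\ge\eta R/16-\eta\ge\eta R/32 .
\]
It remains to check that $D[q]\le d$. We have $|\log q|\le2\log(1/\eta)$ on $[0,R]$ and $|\log q|\le3x$ beyond $R$. In particular \eqref{pair} can be rewritten as $D[q]=4\int(q-Q(q,q))\log q$. Moreover
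\[
|q-Q(q,q)|\le\eta\big(e_\beta+\chi+2Q(e_\beta,\chi)+\eta\,Q(\chi,\chi)\big).
\]
The right side has mass at most $5\eta$. Its first moment over $(R,\infty)$ is at most $\eta(1+2+\eta R)\le4\eta$, because
\[
\int_R^\infty x\,Q(a,b)\dd x\le\iint(y+z-R)_+\,a(y)b(z)\dd y\dd z\qquad(a,b\ge0).
\]
Thus $D[q]\le40\eta\log(1/\eta)+48\eta\le d$ when $c$ and $d$ are small.

Finally, $\omega(d)=O(d)$ forces $W^{-1}(y)=O(\log y)$. Conversely, Theorem \ref{T1} applies if $W$ grows at least exponentially.
\end{proof}

\section{Convergence to equilibrium: the exact rate}\label{sec:rate}

The constant in Theorem \ref{T1} does not give the true rate of relaxation, which we state in section \ref{sec:ratest}. We split the linearized operator in section \ref{sec:lin} and the solution in section \ref{sec:dec}. The proof is completed in section \ref{sec:ratepf}.

\subsection{Statement of the rate}\label{sec:ratest}

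We write $m_p=\int x^pq_0$ and $\mu_p=\frac{p-1}{p+1}$.

\begin{theorem}\label{T4}
Let $q_0\in\cP$ with $H[q_0]<\infty$.
\begin{enumerate}
\item[(i)] If $m_5<\infty$, then $\displaystyle\lim_{t\to\infty}\e^{2t/3}H[q_t]=\frac{(m_2-2)^2}8$.
\item[(ii)] Let $p>1$ and $m_p<\infty$. If $p<5$, or if $m_2=2$, then $H[q_t]=o(\e^{-\mu_pt})$.
\item[(iii)] Conversely, if $H[q_t]=O(\e^{-\mu_pt})$ for some $p>1$, then $m_r<\infty$ for all $r\in[1,p)$.
\end{enumerate}
\end{theorem}

Hence the entropy decays exponentially if and only if $q_0$ has a finite moment of some order $p>1$. More precisely, let $p_*=\sup\{p:m_p<\infty\}$ and $\mu_\infty=1$. If $m_2\ne2$, then
\[
\limsup_{t\to\infty}\frac1t\log H[q_t]=-\min\Big(\frac23,\mu_{p_*}\Big).
\]
For Maxwell molecules and Kac's equation, optimal $L^1$ rates for regular data were obtained in \cite{CGT,DGR}, and slow convergence due to tails was studied in \cite{Bob,CL}. Our upper bounds follow the operator splitting strategy of \cite{Mou,GMM}, with a weight chosen to reach the endpoint rate.

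\subsection{Linearization around equilibrium}\label{sec:lin}

Fix $p>1$ and $\mu=\mu_p$. The difference $\rho=q-q_\infty$ has zero mass and mean, and solves
\[
\rho'=-\rho+\cK\rho+Q(\rho,\rho),\qquad\cK:=2Q(q_\infty,\cdot).
\]
Let $\cH=L^2(\e^x\dd x)$, with norm $\|\cdot\|$ and orthonormal basis $(L_nq_\infty)_{n\ge0}$, where the $L_n$ are the Laguerre polynomials. Let $V(x)=1+(x-p-1)_+^p$, and note that $\|a\|_V\le C\|a\|$. Part (a) below is essentially in \cite[section 3]{CJM}.

\begin{lemma}\label{lin}
(a) We have $\|Q(a,b)\|\le\|a\|\,\|b\|$ and $\cK(L_nq_\infty)=\frac2{n+1}L_nq_\infty$.

(b) For $R$ large, the operators $\cA b=\cK(b\one_{x\le R})$ and $\cB b=\cK(b\one_{x>R})$ satisfy
\[
\|\cA b\|\le C\|b\|_1,\qquad\|\cB b\|_V\le(1-\mu)\big(\|b\|_V-\|b\|_1\big).
\]
\end{lemma}

\begin{proof}
Let $X,Y$ be independent with law $q_\infty$, and $Z=U(X+Y)$. Then $Q(a,b)/q_\infty$ is the conditional expectation of $\frac a{q_\infty}(X)\frac b{q_\infty}(Y)$ given $Z$, whence the first bound. Since $(X,Z)$ is exchangeable, $\cK(kq_\infty)=q_\infty\cK^*k$, where $\cK^*k(x)=2\E\,k(U(x+Y))$ is self-adjoint on $L^2(q_\infty)$. This operator maps $x^n$ to $\frac2{n+1}x^n$ plus terms of lower degree, which proves (a).

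Next, $|\cA b(x)|\le2\e^R\|b\|_1\int_x^\infty s^{-1}\e^{-s}\dd s$, and this function belongs to $\cH$. As $x\to\infty$,
\[
\cK^*V(x)=2+\frac2{p+1}\E\frac{(x+Y-p-1)^{p+1}}{x+Y}=2+(1-\mu)\big(V(x)-1-x^{p-1}+O(x^{p-2})\big).
\]
Since $p>1$, we get $\cK^*V\le(1-\mu)(V-1)$ on $(R,\infty)$ for large $R$. It remains to use $\|\cB b\|_V\le\int_R^\infty|b|\,\cK^*V$.
\end{proof}

\subsection{Decomposition of the solution}\label{sec:dec}

In this subsection $m_p$ and $H[q_0]$ are finite, and constants may depend on $q_0$. We repeatedly use that $b'=-b+F$ implies $\frac{\mathrm d}{\mathrm dt}|b|\le-|b|+|F|$ almost everywhere, for the norm $|\cdot|$ of any Banach space in which the equation holds.

\begin{lemma}\label{qual}
We have $\|\rho_t\|_V\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We first prove weak convergence, as in \cite{MT}. Let $r=\min(p,2)$, denote Laplace transforms by a hat, and put $d(t)=\sup_{\xi>0}\xi^{-r}|\hat\rho_t(\xi)|$. This is locally bounded because $|\e^{-z}-1+z|\le z^r$. From
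\[
\partial_t\hat\rho(\xi)=-\hat\rho(\xi)+\int_0^1(\hat q+\hat q_\infty)(u\xi)\,\hat\rho(u\xi)\dd u
\]
and Gronwall's inequality we get $d(t)\le d(0)\e^{-\mu_rt}$. So $q_t\to q_\infty$ weakly.

By the Wild sum, $q_t-\e^{-t}q_0$ is nonnegative and nonincreasing in $x$. Its weak convergence to $q_\infty$ therefore implies pointwise convergence on $(0,\infty)$, and $\|\rho_t\|_1\to0$ by Scheff\'e's lemma. Finally, Lemma \ref{lin} and \eqref{tame} give
\[
\frac{\mathrm d}{\mathrm dt}\|\rho\|_V\le\big(-\mu+C\|\rho\|_1\big)\|\rho\|_V+C\|\rho\|_1 ,
\]
and the claim follows.
\end{proof}

Let $\Theta(z)=|z|\log(1+|z|)$, a convex function.

\begin{lemma}\label{dec}
For large $t$ one can write $\rho_t=a_t+b_t$, where
\begin{equation}\label{bdecay}
\int q_\infty\,\Theta(b_t/q_\infty)\dd x=o(\e^{-\mu t})
\end{equation}
and $\|a_t\|=O(\e^{-\nu t})$ for every $\nu<\min(\mu,1/3)$. If $p\ge5$, then
\begin{equation}\label{adecay}
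\big\|a_t-\alpha\,\e^{-t/3}L_2q_\infty\big\|=O(\e^{-t/2}),\qquad\alpha=\frac{m_2-2}2 .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} For $t_0$ large, let $a$ be the maximal solution in $\cH$ of
\[
a'=-a+\cK a+\cA(\rho-a)+Q(a,a),\qquad a_{t_0}=0 .
\]
Then $b=\rho-a$ solves $b'=-b+F$ with $F=\cB b+Q(\rho+a,b)$. Let $a^{[j]}$ be the projection of $a$ onto the modes $n\ge j$. Since $\rho$ has zero mass and mean, $\|a-a^{[2]}\|\le C\|b\|_V$. By Lemma \ref{lin} and \eqref{tame},
\begin{align}
\frac{\mathrm d}{\mathrm dt}\|a^{[j]}\|&\le-\frac{j-1}{j+1}\|a^{[j]}\|+C_1\|b\|_V+\|a\|^2\qquad(j=2,3),\label{da}\\
\frac{\mathrm d}{\mathrm dt}\|b\|_V&\le-\mu\|b\|_V-(1-\mu)\|b\|_1+C\big(\|a\|+\|b\|_V\big)\|b\|_V .\label{db}
\end{align}
Hence $N=\|a^{[2]}\|+\frac{2C_1}\mu\|b\|_V$ satisfies $N'\le-2cN+CN^2$, with $c,C>0$ independent of $t_0$. By Lemma \ref{qual} we can make $N(t_0)$ as small as we wish. Then $a$ is global and $\|a\|+\|b\|_V\le C\e^{-ct}$.

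\emph{Step 2: rates.} Inserting this in \eqref{db} and using Gronwall's inequality, we obtain
\[
\|b\|_V\le C\e^{-\mu t},\qquad\int_{t_0}^\infty\e^{\mu t}\|b\|_1\dd t<\infty .
\]
As $\|b'\|_1\le C\|b\|_1$, the integrable function $\e^{\mu t}\|b\|_1$ is Lipschitz, and so it tends to $0$. By H\"older's inequality,
\begin{equation}\label{b1}
\int(1+x)|b_t|\dd x\le C\|b_t\|_1^{1-1/p}\|b_t\|_V^{1/p}=o(\e^{-\mu t}).
\end{equation}
Now \eqref{da} gives $\frac{\mathrm d}{\mathrm dt}\|a^{[2]}\|\le(-\frac13+C\e^{-ct})\|a^{[2]}\|+C\e^{-\mu t}$, which proves the bound on $\|a_t\|$.

If $p\ge5$, then $\mu\ge2/3$ and $\|b\|_V+\|a\|^2=O(\e^{-3t/5})$. So \eqref{da} yields $\|a^{[3]}\|=O(\e^{-t/2})$. Since $L_2=\frac12(x^2-4x+2)$, equation \eqref{mom} shows that $\int L_2\rho_t=\alpha\e^{-t/3}$. Therefore $\int L_2a_t=\alpha\e^{-t/3}+O(\e^{-\mu t})$, and \eqref{adecay} follows.

\emph{Step 3: the peaks of $b$.} We have $q_\infty\Theta(b/q_\infty)\le x|b|+\Theta(b)$. In view of \eqref{b1}, it remains to estimate $\int\Theta(b)$.

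Let $k=3q_\infty+q+|a|$, so that $|F|\le Q(k,|b|)$. The latter function is nonincreasing with bounded mass, hence at most $C/x$. Using $\frac1s\int_0^s\log(1+C/x)\dd x\le1+\log(1+C/s)$, we get
\[
\int\Theta(F)\le\int Q(k,|b|)\log\Big(1+\frac Cx\Big)\dd x\le\|b\|_1\int k(y)\Big(1+\log\Big(1+\frac Cy\Big)\Big)\dd y .
\]
The last integral is bounded in time. For $|a|$ this follows from the Cauchy--Schwarz inequality. For $q$ it follows from \eqref{fenchel} with $z=\frac12\log(1+C/y)$ and from $H[q_t]\le H[q_0]$. Jensen's inequality in Duhamel's formula now gives
\[
\int\Theta(b_t)\le\e^{-(t-t_0)}\int\Theta(\rho_{t_0})+C\int_{t_0}^t\e^{-(t-t')}\|b_{t'}\|_1\dd t' .
\]
Here $\int\Theta(\rho_{t_0})<\infty$ because $H[q_{t_0}]<\infty$. Since $\mu<1$, the right side is $o(\e^{-\mu t})$.
\end{proof}

\subsection{Proof of the rate}\label{sec:ratepf}

\begin{proof}[Proof of Theorem \ref{T4}]
We have $\Phi(1+z|1)\le C\Theta(z)$ for $z\ge-1$, as well as $\Theta(z)\le z^2$ and $\Theta(z+z')\le4\Theta(z)+4\Theta(z')$. Hence
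\begin{equation}\label{dom}
\Phi(q_t|q_\infty)\le C\,a_t^2/q_\infty+C\,q_\infty\Theta(b_t/q_\infty).
\end{equation}
If $p<5$, then $\mu/2<\min(\mu,1/3)$. If $p\ge5$ and $m_2=2$, then $\|a_t\|^2=O(\e^{-t})$. In both cases Lemma \ref{dec} gives (ii).

For (i), take $p=5$, so that $\mu=2/3$. By \eqref{adecay} and \eqref{b1}, $\e^{t/3}\rho_t\to\alpha L_2q_\infty$ in $L^1$. Therefore $\e^{2t/3}\Phi(q_t|q_\infty)\to\frac12\alpha^2L_2^2q_\infty$ locally in measure. After multiplication by $\e^{2t/3}$, the right side of \eqref{dom} converges in $L^1$, by \eqref{bdecay} and \eqref{adecay}. The generalized dominated convergence theorem gives $\e^{2t/3}H[q_t]\to\alpha^2/2$.

For (iii), let $\psi\ge0$ be convex and Lipschitz on $\R_+$ with $\psi(0)=0$. Such a function is superadditive, so Duhamel's formula gives
\[
\int\psi\,q_t\ge\e^{-t}\int\psi\,q_0+2\int_0^t\e^{-(t-t')}\int\E\psi(Ux)\,q_{t'}(x)\dd x\dd t' .
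\]
The function $x\mapsto\E\psi(Ux)$ has the same properties as $\psi$. By iteration, with independent $X\sim q_0$ and uniform $U_i$,
\[
\int\psi\,q_t\ge\e^{-t}\sum_{n\ge0}\frac{(2t)^n}{n!}\,\E\psi(U_1\cdots U_nX).
\]
Put $\sigma=1-\mu_p=\frac2{p+1}$ and $v=\sigma^2/2$. Since the variables $-\log U_i$ are exponential,
\[
\mathbb P(U_1\cdots U_n\ge\e^{-vt})\ge\e^{-vt}(vt)^n/n!\,.
\]
For large $t$ we choose $\psi=(x-t)_+$ and keep the term $n=\lfloor\sigma t\rfloor$. By Stirling's formula,
\[
\int(x-t)_+q_t\ge\e^{-(1+v)t}\frac{(\sigma t)^{2n}}{(n!)^2}\,\mathbb P(X\ge2t\e^{vt})\ge\frac{\e^{(2\sigma-1-v)t}}{Ct}\,\mathbb P(X\ge2t\e^{vt}).
\]
The left side is $O(\e^{-(1-\sigma)t})$ by \eqref{tailH} and the hypothesis. As $\sigma-v=pv$, we conclude that $\mathbb P(X\ge2t\e^{vt})\le Ct\,\e^{-pvt}$. Thus $\mathbb P(X\ge x)\le x^{-p+o(1)}$ as $x\to\infty$.
\end{proof}

\section{Appendix: the Boltzmann collision operator}

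We now adapt section \ref{sec:eep} to a dilute gas. The result is stated in section \ref{sec:bst} and proved in section \ref{sec:bpf}.

\subsection{Cercignani's conjecture under an exponential moment}\label{sec:bst}

In this appendix $q$ is a probability density on $\R^3$ with $\int vq=0$ and $\int|v|^2q=3$. We set $q_\infty=(2\pi)^{-3/2}\e^{-|v|^2/2}$ and $H[q]=H[q|q_\infty]$. Let
\[
v',v_*'=\frac{v+v_*}2\pm\frac{|v-v_*|}2\,\sigma,\qquad f=q(v)q(v_*),\qquad f'=q(v')q(v_*'),
\]
and let $\mathrm d\sigma$ be the uniform probability on $\mathbb S^2$. Up to a constant factor, the entropy dissipation is
\[
D_\gamma[q]=\int|v-v_*|^\gamma\,(f-f')\log\frac f{f'}\dd\sigma\dd v\dd v_* .
\]

\begin{theorem}\label{T5}
Let $0\le\gamma<2$ and $\lambda,M>0$. There is $C=C(\gamma,\lambda,M)$ such that
\[
H[q]\le C\,D_\gamma[q]\qquad\text{whenever}\quad H[q]\le M\ \text{ and }\ \int\e^{\lambda|v|^{2-\gamma}}q\dd v\le M .
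\]
\end{theorem}

\begin{remark}
For hard spheres ($\gamma=1$), energy-conserving solutions of the spatially homogeneous Boltzmann equation satisfy $\int\e^{a\min(t,1)|v|}q_t\le C$, with $a,C>0$ depending only on the mass and energy \cite[Theorem 1]{ACGM}. Their entropy does not increase. So for every datum of finite energy and entropy and every $t_0>0$, we have $H[q_t]\le CD_1[q_t]$ for all $t\ge t_0$. Away from the initial time, this is the strong semigroup Cercignani conjecture of \cite{DMV}. Unlike the constants of section \ref{sec:eep}, the constant in Theorem \ref{T5} relies on a compactness argument.
\end{remark}

\subsection{Proof of Theorem \ref{T5}}\label{sec:bpf}

Now $L_+$ is the average over $\sigma$, that is, over collision spheres. It is an orthogonal projection in $L^2(\R^6)$. It commutes with multiplication by functions of $|v-v_*|$ and of $s:=(|v|^2+|v_*|^2)/2$. Set $g=L_+f$ and $f_\infty=q_\infty\otimes q_\infty$, and define $w,\Omega,\Lambda$ as in section \ref{sec:log}. Put $b=\min(1,|v-v_*|^\gamma)$, $m=\sqrt{q_\infty}$ and $D=D_\gamma[q]$. As in \eqref{pair},
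\begin{equation}\label{BD}
D=2\int|v-v_*|^\gamma\big(\Phi(f|g)+\Phi(g|f)\big)\ge8\,\big\|\sqrt b\,(1-L_+)\sqrt f\,\big\|_2^2 .
\end{equation}
We use three classical facts.
\begin{enumerate}
\item[(B1)] A nonnegative function $q\not\equiv0$ with finite mass and energy and with $f=f'$ almost everywhere is a Maxwellian (see \cite{V02}).
\item[(B2)] If $u\ge0$ and $u^2$ is a Maxwellian, then $T:r\mapsto L_+[r\otimes u]$ is compact from $L^2(\R^3)$ to $L^2(\R^6)$. Indeed $2T^*T$ is the gain part of the linearized operator with constant kernel, which is compact \cite{Grad}.
\item[(B3)] There is $c>0$ with $\|\sqrt b\,(1-L_+)(r\otimes m+m\otimes r)\|_2\ge c\|r-\Pi r\|_2$ for all $r\in L^2$, where $\Pi$ is the orthogonal projection onto the span of $m$, $v_im$, $|v|^2m$. This is the spectral gap for kernels bounded below at large relative speeds \cite[Theorem 1.1]{BM}.
\end{enumerate}
Since $H[q]\le M$, and by (B1), we may assume that $D$ is positive and small.

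\medskip\noindent\emph{Step 1: $\int w\le CD$.} We first show that $\int w\to0$ as $D\to0$, uniformly in our class. Let $D_\gamma[q_n]\to0$, and extract a subsequence with $u_n=\sqrt{q_n}\rightharpoonup u$ in $L^2$. The entropy and energy bounds give $R,K$ such that $\{|v|\le R,\ q_n\le K\}$ has $q_n$-mass at least $1/2$. Thus $\int_{|v|\le R}u_n\ge1/(2\sqrt K)$, and $u\ne0$. By \eqref{BD}, $u\otimes u=L_+[u\otimes u]$, so $u^2$ is a Maxwellian by (B1).

Let $r_n=u_n-u$. By (B2), $L_+[r_n\otimes u]\to0$ in $L^2$. Together with \eqref{BD}, this gives
\[
\int u_nr_n\;b*(u_nu)\dd v=\big\langle b\,(u_n\otimes u_n),\,r_n\otimes u\big\rangle\to0 .
\]
The family $\{b(v-\cdot)u\}_{v\in\R^3}$ is relatively compact in $L^2$, so $b*(u_nu)\to b*u^2$ uniformly. As $r_n\rightharpoonup0$, we deduce that $\int r_n^2\,(b*u^2)\to0$. Since $\inf b*u^2>0$, it follows that $u_n\to u$ strongly. The moment bound then identifies $u^2=q_\infty$.

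Now let $r=\sqrt q-m$, so that $w=r^2$. By \eqref{BD} and (B3), $c\|r-\Pi r\|_2\le\sqrt D+\|r\|_2^2$. By H\"older's inequality and the moment bound,
\begin{equation}\label{wmom}
\int(1+|v|^2)\,w\le C\Big(\int w\Big)^{3/4}.
\end{equation}
For $\varphi=1,v_i,|v|^2$ we have $2\int rm\varphi=-\int w\varphi$, whence $\|\Pi r\|_2\le C\|r\|_2^{3/2}$. Since $\|r\|_2$ is small, we obtain $\int w\le CD$. In particular \eqref{four} and \eqref{Omega} hold in the present setting.

\medskip\noindent\emph{Step 2: peaks.} By Step 1, for each $v$ the set
\[
G_v=\{v_*:\ |v_*|\le1,\ |v-v_*|\ge1/2,\ q(v_*)\ge q_\infty(v_*)/4\}
\]
fills at least half of the unit ball. We may realize $\sigma$ as $-O\frac{v-v_*}{|v-v_*|}$ with $O$ uniform in $SO(3)$. Then
\[
v'=\tfrac12(I-O)v+\tfrac12(I+O)v_*,
\]
and $I+O$ is almost surely invertible. Since $|\{q>K_1\}|\le1/K_1$, dominated convergence shows that the measure of $\{(v_*,\sigma):|v_*|\le1,\ q(v')>K_1\}$ tends to $0$ as $K_1\to\infty$, uniformly in $v$ and $q$. The same holds for $v_*'$.

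So for a fixed large $K_1$ and each $v$, there is a set of $(v_*,\sigma)$ of measure at least $c$ on which $|v-v_*|\ge1/2$, $f\ge c\,q(v)$ and $f'\le K_1^2$. Restricting the integral $D$ to these sets gives $\int q\log_+(q/K)\le CD$ with $K=2K_1^2/c$. Hence \eqref{gpeak} holds as well.

\medskip\noindent\emph{Step 3: reduction to the tail.} If $q(v)>9q_\infty(v)$ and $v_*\in G_v$, then $f/f_\infty\ge q(v)/(4q_\infty(v))\ge9/4$, so $b\,\Phi(f|f_\infty)\ge c\,\Phi(q|q_\infty)(v)$. Using \eqref{nine}, the chain rule on each collision sphere, and \eqref{Omega}, we get
\[
H[q]\le CD+C\int b\,\big(\Phi(f|g)+\Phi(g|f_\infty)\big)\le CD+C\int_\Omega g\,\Lambda .
\]
Since $\Lambda\le\min(\Lambda,s)+\log_+(g/K^2)+C$, it suffices by \eqref{Omega} and \eqref{gpeak} to prove
\begin{equation}\label{goal}
\int_{\Omega\cap\{s\ge1\}}g\,\min(\Lambda,s)\le CD .
\end{equation}

\medskip\noindent\emph{Step 4: proof of \eqref{goal}.} Let $\Sigma=\{|v|^2,|v_*|^2\ge s/8\}$. We have
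\[
|v'|^2,\ |v_*'|^2=s\pm\tfrac12|v-v_*|\,(v+v_*)\cdot\sigma,\qquad|v-v_*|^2+|v+v_*|^2=4s .
\]
Therefore $\Sigma$ covers at least $7/8$ of every collision sphere. As $\sqrt3/2<7/8$, it also contains the whole region $A_1=\{|v-v_*|^2\le s\}$. On $\Sigma$ we have $s\le8|v|^2$, so Step 1 and \eqref{wmom} give
\begin{equation}\label{mixed}
\int_\Sigma\e^{s/32}\,q_\infty\otimes w\le CD,\qquad\int_\Sigma s\;w\otimes w\le CD^{7/4}.
\end{equation}
We split the domain in \eqref{goal} into three parts, each a union of collision spheres.

On $\Omega$, \eqref{four} implies $g\le8L_+[q_\infty\otimes w+w\otimes q_\infty+w\otimes w]$. Hence $\int_{\Omega\cap A_1}sg\le CD$ by \eqref{mixed}.

Next, let $N=\max(16,2/\lambda)$ and $A_2=\{s^{1-\gamma/2}>N\log(1/D)\}$. Since $\int\e^{\lambda s^{1-\gamma/2}}g\le M^2$, we have $\int_{A_2}sg\le CD^{\lambda N/2}\le CD$.

On the remaining part $A_3$, put $\kappa=s^{\gamma/2}$ and $z=\min(\Lambda,s)/(2N)$. There $1\le\kappa\le|v-v_*|^\gamma$. Applying \eqref{fenchel} to $z/\kappa$ and multiplying by $\kappa$, we find
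\[
gz\le|v-v_*|^\gamma\,\Phi(g|f)+f\,\Gamma,\qquad\Gamma=\kappa(\e^{z/\kappa}-1).
\]
Moreover,
\[
\Gamma\le\e^z\le\min\big(g/f_\infty,\ \e^{s/32}\big),\qquad\Gamma\le z\,\e^{z/\kappa}\le s\,D^{-1/2}.
\]
We integrate over $A_3\cap\Sigma$ and use \eqref{BD}, \eqref{four}, \eqref{Omega} and \eqref{mixed}:
\[
\frac78\int_{A_3}gz\le\frac D2+4\int_\Omega g+CD+CD^{5/4}\le CD .
\]
This proves \eqref{goal} and Theorem \ref{T5}.\qed

\end{document}
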